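# A short proof of the Sinjorgo–Sotirov theorem on generalized theta numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinjorgo and Sotirov proved that $\vartheta(K_k\square G)=\min\{k\vartheta(G),n\}=\vartheta_k(G)$ for every vertex- and edge-transitive graph $G$ on $n$ vertices. We give a short proof from the definitions, with no block diagonalization and no reduced semidefinite program. The argument also covers the known extension to partially coherent algebras, and Schrijver's variant. Separately, we give an elementary proof that $\vartheta(K_k\square G)\le\vartheta_k(G)$ for every graph.

## 1. Introduction

Let $G$ be a simple graph on $n\ge1$ vertices. A **$G$-matrix** is a real symmetric positive semidefinite matrix $X$, indexed by the vertices, with $X_{ij}=0$ for every edge $ij$. Write $\Sigma(X)$ for the sum of the entries of $X$, $\mathbf 1$ for the all-ones vector, and $J=\mathbf 1\mathbf 1^{\top}$.

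The Lovász number [9] and its generalization by Narasimhan and Manber [10], in the standard form due to Alizadeh [1], are

$$
\begin{aligned}
\vartheta(G)&=\max\{\Sigma(X): X\text{ a $G$-matrix},\ \operatorname{tr}X=1\},\\
\vartheta_k(G)&=\max\{\Sigma(Y): Y\text{ a $G$-matrix},\ \operatorname{tr}Y=k,\ Y\preceq I\}\qquad(1\le k\le n).
\end{aligned}
$$

Thus $1\le\vartheta(G)\le n$, and

$$
\Sigma(X)\le\vartheta(G)\operatorname{tr}X\quad\text{for every $G$-matrix }X.\tag{1}
$$

In the Cartesian product $H\square G$, two pairs are adjacent when they are equal in one coordinate and adjacent in the other. Both $\vartheta(K_k\square G)$ and $\vartheta_k(G)$ are upper bounds on the order of a $k$-colourable induced subgraph of $G$.

**Theorem 1.** *Let $G$ be a vertex-transitive graph on $n$ vertices. Then*

$$
\begin{aligned}
\vartheta(K_k\square G)&=\min\{k\vartheta(G),n\}&&\text{for every integer }k\ge1,\\
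\vartheta_k(G)&=\min\{k\vartheta(G),n\}&&\text{for every real }k\in[1,n].
\end{aligned}
$$

### Previous work

Sinjorgo and Sotirov [11, Theorem 5.11] proved this for integer $k$, assuming also that $G$ is edge-transitive. We regard it as the main theorem of their paper. In the form above it gives their evaluations of $\vartheta_k$ in terms of $\vartheta$ for cycles, circulant graphs, Kneser graphs, Johnson graphs and orthogonality graphs. Their proof block-diagonalizes a two-parameter family of matrices. It then minimizes the maximum of four affine functions over three regions, and applies Lovász's eigenvalue formula for edge-transitive graphs.

The simplest and most general previous proof that I know is by Carli Silva, Coutinho, Oliveira and Tunçel [3, Section 2]. It covers graphs whose adjacency matrix lies in a homogeneous partially coherent algebra, including vertex-transitive and strongly regular graphs. Most of its work concerns the product. It replaces $\vartheta(K_k\square G)$ by the two-matrix program of Gvozdenović and Laurent [7] and proves two upper bounds for that program. It then exhibits a feasible pair, checks two semidefinite constraints, and evaluates the objective in two cases.

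Coutinho and Higino [4] proved that $\vartheta(K_k\square G)\le\vartheta_k(G)$ for all graphs, as conjectured in [11]. They use the entropy splitting theorem [5] and antiblocking duality for theta bodies.

### What is new

1. **A simpler proof of Theorem 1** (Section 2, which is complete by itself). For vertex-transitive graphs, $\vartheta(G)/n$ is the threshold for a property that a Cartesian product has exactly when both factors have it. This gives the upper and lower bounds for the product together, and replaces all the steps of [3] listed above. No outside result is used beyond elementary linear algebra.
2. **Extensions by the same argument** (Section 3). We recover the theorem of [3] and characterize the graphs for which the formula for $\vartheta_k$ holds for all real $k$. We also prove the analogue for Schrijver's variant, which [11] obtains for strongly regular graphs under the restriction $k\vartheta(G)<n$.
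3. **An elementary proof of the Coutinho–Higino inequality** (Section 4), with a geometric series in place of entropy and antiblocking.

The ingredients of Section 2 have known sources, although we prove each one. Lemma 2 is Lovász's identity $\vartheta(G)\vartheta(\overline G)=n$ [9], expressed through the strict vector colourings of Karger, Motwani and Sudan [8]. Lemma 3 is the tensor argument of Godsil, Roberson, Šámal and Severini [6]. The bound $B\preceq\vartheta I$ goes back to [9] and is used for the same purpose in [3]. The simplification comes from seeing that the two lemmas already contain the product formula.

## 2. Proof of Theorem 1

Put $\rho(G)=\vartheta(G)/n\in(0,1]$. If $G$ is vertex-transitive, average an optimal matrix for $\vartheta(G)$ over the automorphisms of $G$ and multiply by $n$. The result has constant diagonal and constant row sums, so it is

$$
\text{a $G$-matrix $B$ with unit diagonal and }B\mathbf 1=\vartheta(G)\mathbf 1.\tag{2}
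$$

For real $t\ge0$, a **$t$-representation** of a graph is a positive semidefinite matrix with $1$ on the diagonal and $-t$ on every edge.

**Lemma 2.** *A vertex-transitive graph $G$ has a $t$-representation if and only if $t/(1+t)\le\rho(G)$.*

*Proof.* If $S$ is a $t$-representation, then $S+tJ$ is a $G$-matrix with trace $(1+t)n$ and entry sum at least $tn^2$. Now apply (1).

Conversely, $(1+t)B-tJ$ has the required entries. It is positive semidefinite, because it agrees with $(1+t)B$ on $\mathbf 1^\perp$ and has eigenvalue $(1+t)\vartheta(G)-tn\ge0$ on $\mathbf 1$. ∎

**Lemma 3.** *$H\square G$ has a $t$-representation if and only if both $H$ and $G$ do.*

*Proof.* Both factors are induced subgraphs of $H\square G$, so a representation restricts to each. Conversely, let $R$ and $S$ be $t$-representations of $H$ and $G$. The Kronecker product $R\otimes S$ is positive semidefinite with unit diagonal. Its entry on any edge is $1\cdot(-t)$ or $(-t)\cdot1$. ∎

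**The formula for the product.** If $H$ and $G$ are vertex-transitive, so is $H\square G$. Since $t/(1+t)$ ranges over $[0,1)$, the two lemmas give

$$
\rho(H\square G)=\min\{\rho(H),\rho(G)\}.\tag{3}
$$

Every $K_k$-matrix is diagonal, so $\rho(K_k)=1/k$. Take $H=K_k$ in (3) and multiply by $kn$.

**The formula for $\vartheta_k$.** Write $\vartheta=\vartheta(G)$. A feasible $Y$ has $\Sigma(Y)\le k\vartheta$ by (1), and $\Sigma(Y)\le n$ because $Y\preceq I$. It suffices to attain one of these bounds.

For any vector $v$, apply (1) to the $G$-matrix $(v_iB_{ij}v_j)$. This gives $v^\top Bv\le\vartheta\|v\|^2$, so $B/\vartheta\preceq I$. Hence every point of the polygonal path

$$
0\ \longrightarrow\ B/\vartheta\ \longrightarrow\ I
$$

is a $G$-matrix $Y\preceq I$. On the first segment $\Sigma(Y)=\vartheta\operatorname{tr}Y$, and on the second $\Sigma(Y)=n$. The trace runs from $0$ to $n$, so some point has trace $k$. That point attains one of the two bounds. ∎

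*Remark.* Unwinding the two lemmas for $H=K_k$ yields, up to scaling, the feasible solution used in [3]. Here it never has to be written down, block-diagonalized or evaluated.

## 3. Extensions

Call $G$ **balanced** if it has a matrix $B$ as in (2).

**Theorem 4.**

(a) *Theorem 1 and formula (3) hold for balanced graphs.*

(b) *Conversely, if $\vartheta_k(G)=\min\{k\vartheta(G),n\}$ for all real $k\in[1,n]$, then $G$ is balanced.*

(c) *Let $A$ be the adjacency matrix of $G$. Suppose that a real matrix algebra $\mathcal A$ contains $I$ and $J$, is closed under transposition and under the entrywise product $N\mapsto A\circ N$, and consists of matrices with constant diagonal. Then $G$ is balanced.*

The hypothesis in (c) is that of [3]. A strongly regular graph satisfies it with $\mathcal A=\operatorname{span}\{I,A,J\}$, so the formula of [11] for strongly regular graphs also follows.

*Proof.* (a) The "only if" part of Lemma 2 holds for all graphs. Otherwise, Section 2 used transitivity of the factors only through (2). It used transitivity of the product only for the inequality "$\le$" in (3), which we now prove for all graphs.

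Let $H$ have $m$ vertices, and write an $(H\square G)$-matrix $X$ as the Gram matrix of vectors $x_{a,i}$. By Cauchy–Schwarz and (1),

$$
\Sigma(X)=\Big\|\sum_{a,i}x_{a,i}\Big\|^2\le m\sum_a\Big\|\sum_i x_{a,i}\Big\|^2\le m\,\vartheta(G)\operatorname{tr}X.
$$

So $\rho(H\square G)\le\rho(G)$, and likewise $\rho(H\square G)\le\rho(H)$.

(b) Write $\vartheta=\vartheta(G)$. Take $k=n/\vartheta$ and a feasible $Y$ with $\Sigma(Y)=n$. Let $D$ be the diagonal part of $Y$. Applying (1) to the matrices $(v_iY_{ij}v_j)$ gives $Y\preceq\vartheta D$.

The matrices $I-Y$ and $\vartheta D-Y$ are therefore positive semidefinite. Both have entry sum $0$, so both annihilate $\mathbf 1$. Hence $\vartheta D\mathbf 1=Y\mathbf 1=\mathbf 1$, and $B=\vartheta Y$ satisfies (2).

(c) As in [2, 3], we replace averaging by projection. Let $X$ be $n$ times an optimal matrix for $\vartheta(G)$, and let $B$ be its orthogonal projection onto $\mathcal A$ in the trace inner product. Then $B$ is symmetric, and $\langle B,N\rangle=\langle X,N\rangle$ for every $N\in\mathcal A$.

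- Taking $N=I$ and $N=J$ shows that $B$ has unit diagonal and $\Sigma(B)=n\vartheta(G)$.
- Taking $N=A\circ B$ shows that the squares of the edge entries of $B$ sum to $0$.
- Each spectral projector of $B$ is a polynomial in $B$, so it lies in $\mathcal A$. Taking it as $N$ shows that the corresponding eigenvalue is nonnegative.

Finally, the row sums of $B$ are the diagonal entries of $BJ\in\mathcal A$, so they are equal. ∎

### Schrijver's variant

Define $\vartheta'$ and $\vartheta'_k$ by also requiring $G$-matrices to be entrywise nonnegative.

**Theorem 5.** *If $G$ is vertex-transitive or strongly regular, then for every integer $1\le k\le n$,*

$$
\vartheta'(K_k\square G)=\min\{k\vartheta'(G),n\}=\vartheta'_k(G).
$$

*Proof.* Repeat Section 2 and the proof of Theorem 4(a) with $\vartheta'$ in place of $\vartheta$. Require all entries of a $t$-representation to be at least $-t$. The maps $S\mapsto S+tJ$ and $B\mapsto(1+t)B-tJ$ in Lemma 2 respect the new conditions. Three further points need checking.

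First, $B$ is nonnegative. Averaging over automorphisms preserves nonnegativity. So does the projection onto $\operatorname{span}\{I,A,J\}$ from Theorem 4(c), which averages separately over the diagonal, the edges and the non-edges.

Second, the entries of a $t$-representation now lie in $[-t,1]$. A product of two such numbers is at least $-t$, so Lemma 3 still holds.

Third, (1) now gives $v^\top Bv\le\vartheta'(G)\|v\|^2$ for nonnegative $v$. This suffices, because replacing the entries of $v$ by their absolute values cannot decrease $v^\top Bv$. ∎

### Non-integer $k$ in the product

In [3], $\vartheta(K_k\square G)$ is extended to real $k\ge1$ by a semidefinite program. In the form given in [4, Section 2.2], it maximizes $\Sigma(Q)$ subject to $0\preceq Q\preceq kX$, where $X$ is a $G$-matrix of trace $1$ with the same diagonal as $Q$.

The formula holds here too for balanced $G$. We have $\Sigma(Q)\le k\Sigma(X)\le k\vartheta(G)$ and $\Sigma(Q)\le n\operatorname{tr}Q=n$. For equality, take $X=B/n$ and choose $Q$ on the segment from $B/n$ to $J/n$ with $\Sigma(Q)=\min\{k\vartheta(G),n\}$. Then $Q\preceq kX$ holds both on the common eigenvector $\mathbf 1$ and on $\mathbf 1^\perp$.

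## 4. The inequality for all graphs

This section is independent of Sections 2 and 3. It uses the original definition of $\vartheta_k$ in [10], which is equivalent to ours by [1]: for integer $k$, $\vartheta_k(G)$ is the minimum sum of the $k$ largest eigenvalues of a symmetric matrix $M$ with $M_{ij}=1$ whenever $i=j$ or $ij$ is a non-edge.

**Theorem 6** (Coutinho and Higino [4]). *For every graph $G$ and every integer $1\le k\le n$, we have $\vartheta(K_k\square G)\le\vartheta_k(G)$.*

*Proof.* Take an optimal $M$, and let $\mu$ be its $k$th largest eigenvalue. We may assume $\mu\ge0$. Indeed, if $\mu<0$, the $k$ largest eigenvalues sum to at least $\operatorname{tr}M=n$, and we can replace $M$ by $J$. Let $P\succeq0$ be the positive part of $M-\mu I$. Then

$$
M\preceq\mu I+P,\qquad\vartheta_k(G)=k\mu+\operatorname{tr}P.
$$

Put $w_i=\max\{1-P_{ii},0\}\in[0,1]$. We claim that any vectors $x_i$ that are orthogonal along the edges of $G$ satisfy

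$$
\Big\|\sum_i w_ix_i\Big\|^2\le\mu\sum_i w_i\|x_i\|^2.\tag{4}
$$

To prove (4), restrict all matrices to the indices with $w_i>0$; if there are none, the claim is trivial. On these indices $|P_{ij}|\le\sqrt{P_{ii}P_{jj}}<1$. Define

$$
Z_{ij}=\frac{w_iw_j\langle x_i,x_j\rangle}{1-P_{ij}}=\sum_{r\ge0}\langle w_ix_i,w_jx_j\rangle\,(P_{ij})^r.
$$

Entrywise products of positive semidefinite matrices are positive semidefinite by Schur's theorem, so $Z\succeq0$. (This is the classical argument for positivity of the Szegő kernel.) Since $Z$ vanishes on edges and $M$ equals $1$ elsewhere,

$$
0\le\langle Z,\mu I+P-M\rangle
=\mu\operatorname{tr}Z-\sum_{i,j}Z_{ij}(1-P_{ij})
=\mu\sum_iw_i\|x_i\|^2-\Big\|\sum_iw_ix_i\Big\|^2.
$$

This proves (4).

Now write an optimal matrix for $\vartheta(K_k\square G)$ as the Gram matrix of vectors $x_{a,i}$. Put

$$
b_a=\sum_iw_i\|x_{a,i}\|^2,\qquad c_i=(1-w_i)\sum_a\|x_{a,i}\|^2,
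$$

so that $\sum_ab_a+\sum_ic_i=1$. For fixed $a$, the vectors $x_{a,i}$ satisfy (4). For fixed $i$, they are pairwise orthogonal. The triangle inequality and Cauchy–Schwarz therefore give

$$
\begin{aligned}
\sqrt{\vartheta(K_k\square G)}=\Big\|\sum_{a,i}x_{a,i}\Big\|
&\le\sum_a\Big\|\sum_iw_ix_{a,i}\Big\|+\sum_i(1-w_i)\Big\|\sum_ax_{a,i}\Big\|\\
&\le\sum_a\sqrt{\mu b_a}+\sum_i\sqrt{(1-w_i)c_i}\\
&\le\Big(k\mu+\sum_i(1-w_i)\Big)^{1/2}.
\end{aligned}
$$

Since $1-w_i\le P_{ii}$, the last expression is at most $\sqrt{\vartheta_k(G)}$. ∎

## References

[1] F. Alizadeh, Interior point methods in semidefinite programming with applications to combinatorial optimization, *SIAM J. Optim.* 5 (1995), 13–51.

[2] M. K. de Carli Silva, G. Coutinho, C. Godsil and D. E. Roberson, Algebras, graphs and thetas, arXiv:1910.06260 (2019).

[3] M. K. Carli Silva, G. Coutinho, T. Oliveira and L. Tunçel, On some $k$-fold generalizations of Lovász theta and their sandwich theorems, arXiv:2609.06312 (2026).

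[4] G. Coutinho and L. Higino, A lifted entropy splitting lemma and applications, arXiv:2610.40145 (2026).

[5] I. Csiszár, J. Körner, L. Lovász, K. Marton and G. Simonyi, Entropy splitting for antiblocking corners and perfect graphs, *Combinatorica* 10 (1990), 27–40.

[6] C. Godsil, D. E. Roberson, R. Šámal and S. Severini, Sabidussi versus Hedetniemi for three variations of the chromatic number, *Combinatorica* 36 (2016), 395–415; arXiv:1305.5545.

[7] N. Gvozdenović and M. Laurent, The operator $\Psi$ for the chromatic number of a graph, *SIAM J. Optim.* 19 (2008), 572–591.

[8] D. Karger, R. Motwani and M. Sudan, Approximate graph coloring by semidefinite programming, *J. ACM* 45 (1998), 246–265.

[9] L. Lovász, On the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979), 1–7.

[10] G. Narasimhan and R. Manber, A generalization of Lovász's $\vartheta$ function, in *Polyhedral Combinatorics*, DIMACS Series 1, AMS, 1990, 19–27.

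[11] L. Sinjorgo and R. Sotirov, On the generalized $\vartheta$-number and related problems for highly symmetric graphs, *SIAM J. Optim.* 32 (2022), 1344–1378; arXiv:2104.11910.
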